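# Sprinkling with random regular graphs: a short proof for all growing degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Isaev, McKay, Southwell and Zhukovskii conjectured that the edge-disjoint union of two random regular graphs is asymptotically a uniform random regular graph whenever its degree tends to infinity. Their main theorem proves this in three ranges of degrees, using asymptotic enumeration. We give an elementary proof that needs no asymptotic enumeration and covers all growing degrees. It rests on one bijection, the reversal of an alternating trail.

## 1. Introduction

All graphs are simple and have vertex set $[n]$. Whenever we consider $k$-regular graphs, $nk$ is even, and $\mathcal G(n,k)$ denotes the uniform distribution on them. Let $d_1+d_2\le n-1$, and let $(G_1,G_2)$ be a uniformly random pair of edge-disjoint regular graphs of degrees $d_1$ and $d_2$. The two sprinkling conjectures [1, Conjectures 1.2 and 1.1] are as follows.

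**(A)** If $d_1+d_2\to\infty$, then $G_1\cup G_2$ can be coupled to equal a sample of $\mathcal G(n,d_1+d_2)$ with probability $1-o(1)$.

**(B)** If $\min\{d_1+d_2,\,n-d_1,\,n-d_2\}\to\infty$, then $G_1$, $G_2$ and $G_1\cup G_2$ can be simultaneously coupled to equal samples of $\mathcal G(n,d_1)$, $\mathcal G(n,d_2)$ and $\mathcal G(n,d_1+d_2)$ with probability $1-o(1)$.

### Previous results

The main theorem of [1], Theorem 1.3 there, proves (A) and (B) in three cases:

1. $d_1=1$, $d_2\to\infty$ and $d_2=o(n^{1/3})$;
2. $\min\{d_1,d_2,n-d_1-d_2\}=\omega(n/\log n)$;
3. $d_1^2\,(n/\min\{d_2,n-d_2\})^{2d_1}\le\frac13\log n$.

Each case has its own proof. The first quotes Gao's variance estimate for perfect matchings [2] and McKay's sparse enumeration formula [3]. The second quotes the complex-analytic enumeration of Gao, Isaev and McKay [4], and then evaluates a determinant and Gaussian moments. The third adds a second-moment calculation based on McKay's dense subgraph probabilities [5].

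I know of no other proof of this theorem. Hollom, Lichev, Mond, Portier and Wang [6] showed that, for even $n$ and $d_1+d_2=O(n^{1/10})$, all splittings with $d_1,d_2\to\infty$ give asymptotically the same law for the union. For fixed degree, Adler and Haber [7] found the non-degenerate limit law of the number of regular factors.

### What is new

Let $d=r+b\le n-1$. A *colouring* of a $d$-regular graph $G$ is a partition of its edges into a red $r$-regular graph and a blue $b$-regular graph. Let $Z(G)$ be the number of colourings, and put
$$\mu=\mathcal G(n,d),\qquad \rho=Z/\mathbb E_\mu Z,\qquad \nu=\rho\mu .$$
Then $\nu$ is the law of the union of a uniform edge-disjoint pair of degrees $r$ and $b$.

**Theorem 1.** *If $d\to\infty$, then $d_{\rm TV}(\mu,\nu)=\frac12\mathbb E_\mu|\rho-1|\to0$.*

**Corollary 2.** *Conjectures (A) and (B) hold in full. In particular, they hold in cases 1–3.*

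*Proof.* Statement (A) follows from Theorem 1 by maximal coupling. For (B), let $G_3$ be the complement of $G_1\cup G_2$. Any two of $G_1,G_2,G_3$ form a uniform edge-disjoint pair. The three unions are $G_1\cup G_2$ and the complements of $G_1$ and $G_2$, and their degrees tend to infinity. By Theorem 1, each of $G_1\cup G_2$, $G_1$, $G_2$ is within $o(1)$ of uniform. Take the three maximal couplings conditionally independently given $(G_1,G_2)$. ∎

The proof of Theorem 1 never evaluates $Z$. Section 2 shows that switching two edges barely changes $Z$. We pass from this to concentration by bounded differences when $d\ge n^{0.9}$ (Section 3), and by a Poincaré inequality otherwise (Section 4). Sections 2 and 3 alone prove cases 2 and 3. The separate asymptotic formula for $\mathbb E_\mu Z$ in [1] is neither used nor reproved.

We quote only two textbook inequalities.

* **Bounded differences** [8]. If $D$ is a function of $M$ independent variables, and changing one variable changes $D$ by at most 1, then $\mathbb P(D\le\mathbb ED-t)\le\exp(-2t^2/M)$.
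* **Cheeger's inequality** [9]. Suppose that in a $k$-regular graph at least $\phi k|S|$ edges leave every set $S$ of at most half the vertices. Then the second largest eigenvalue of simple random walk is at most $1-\phi^2/2$.

Two ideas are borrowed. Switching along long alternating paths was used for the Kim–Vu sandwich conjecture [10, 11]. Bounding a spectral gap by expanding the square of the generator is the Bochner method [12], which Caputo [13] used to reduce such bounds to three sites. For related results on the switch chain, see Fu, Qin and Wang [14] and Robertson [15]. The latter obtains a gap of the same order as our Lemma 6 for $d\le cn^{1/7}$.

If $r$ or $b$ is zero then $\nu=\mu$, so assume $1\le r\le b$. Throughout, $d$ and $n$ are large, and implicit constants are absolute.

## 2. The effect of one switch

A *dart* is an oriented edge. Darts $e=(u,x)$ and $f=(v,y)$ of $G$ are *switchable* if $u,x,v,y$ are distinct and $uy,vx\notin G$. The corresponding *switch* produces
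$$G'=G-ux-vy+uy+vx,\qquad e'=(u,y),\qquad f'=(v,x).$$
We also use *degenerate* pairs, in which $u=v$ and $x\ne y$. For these the same formulas give $G'=G$, $e'=f$ and $f'=e$.

Let $\mathcal C(G,e,f)$ be the set of colourings of $G$ with $e$ red and $f$ blue. Colourings of $G$ in which $e,f$ have the same colour correspond bijectively to colourings of $G'$ in which $e',f'$ have the same colour. Hence
$$Z(G)-Z(G')=\big(|\mathcal C(G,e,f)|-|\mathcal C(G',e',f')|\big)+\big(|\mathcal C(G,f,e)|-|\mathcal C(G',f',e')|\big).\tag{1}$$

Put $L=\lceil10^4\log n\rceil$ and $\ell=4L$. In a coloured graph, the *alternating walk* moves from a dart to a uniformly random dart of the opposite colour leaving its head. For $c\in\mathcal C(G,e,f)$, let $X=(X_0,\dots,X_\ell)$ and $Y=(Y_0,\dots,Y_\ell)$ be independent alternating walks with $X_0=e$ and $Y_0=f$. Let $q(c,e,f)$ be the probability that they *repeat an edge*, meaning that two of these $2\ell+2$ darts lie on the same edge.

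Call $G$ an *expander* if its adjacency matrix satisfies $\|Aw\|\le0.998\,d\,\|w\|$ for all $w\perp\mathbf 1$. Define
$$\varepsilon(c,e,f)=\begin{cases}n^{-4}+6\,q(c,e,f)&\text{if $G$ is an expander},\\ n&\text{otherwise.}\end{cases}$$

**Lemma 3.** *For every switchable or degenerate pair,*
$$\Big||\mathcal C(G,e,f)|-|\mathcal C(G',e',f')|\Big|\le\sum_{c\in\mathcal C(G,e,f)}\varepsilon(c,e,f)+\sum_{c'\in\mathcal C(G',e',f')}\varepsilon(c',e',f').$$

*Proof.* Fix $c\in\mathcal C(G,e,f)$. Let $R$ and $B$ be the transition matrices of simple random walk on the red and blue graphs. A *stage* consists of $L$ rounds. In each round a walker stays put with probability $1/2$, and otherwise takes a blue step followed by a red step. A stage has transition matrix $Q=((I+BR)/2)^L$. Let $W$ be the walk traced from $x$ in three stages, and set
$$\tau(c)=n\,\mathbb P\big(W\text{ ends at }y,\text{ and the walk }uWv\text{ repeats no edge}\big).$$
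Define $\tau(c')$ in the same way for $(G',e',f')$.

*The bijection.* In the event above, $u\,x\cdots y\,v$ is an alternating trail that starts red and ends blue. Reverse its interior to obtain the trail $u\,y\cdots x\,v$ in $G'$. Colour the new trail alternately, starting with red, and keep all other colours. Each interior visit to a vertex uses one edge of each colour, so the result is a colouring in $\mathcal C(G',e',f')$.

This operation on pairs (colouring, trail) is its own inverse. Since both colour classes are regular, the probability of a given walk $W$ depends only on its length. Therefore
$$\sum_c\tau(c)=\sum_{c'}\tau(c'),$$
and it suffices to prove $|\tau(c)-1|\le\varepsilon(c,e,f)$. As $0\le\tau\le n$, we may assume that $G$ is an expander.

*One stage mixes.* Let $w\perp\mathbf 1$ be a unit vector, and let $z$ be the longer of $Rw$ and $Bw$. Both $\langle z,Rw\rangle$ and $\langle z,Bw\rangle$ are at least $\langle Bw,Rw\rangle$. Since $A=rR+bB$,
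$$\langle w,BRw\rangle=\langle Bw,Rw\rangle\le\langle z,Aw\rangle/d\le0.998 .$$
Thus $\|(w+BRw)/2\|^2\le0.999$. The matrix $BR$ is doubly stochastic, so every entry of $Q$ and of $Q^3$ is within $0.999^{L/2}\le n^{-5}$ of $1/n$. In particular, $n\,\mathbb P(W\text{ ends at }y)$ is within $n^{-4}$ of 1.

*Repeated edges.* Suppose $W$ ends at $y$ and some edge occurs twice in $uWv$. One of the three stages contains neither of these two occurrences. Fix that stage and sum over it first. It contributes an entry of $Q$, which is at most $2/n$. The earlier stages have the weights of an initial segment of $X$. The later stages, read backwards from $y$, have the weights of an initial segment of $Y$. So the total probability of such walks is at most $3\cdot(2/n)\,q(c,e,f)$, as required. ∎

For every colouring and every switchable or degenerate pair,
$$q(c,e,f)=O\big(\ell^2/(rb)\big).\tag{2}$$
Indeed, consecutive darts of a walk have different colours. Also $X_0,X_1,Y_0,Y_1$ lie on distinct edges, because $y\notin e$ and $x\notin f$. For $j\ge2$, given $X_0,\dots,X_{j-2}$ and $Y$, the dart $X_j$ is uniform on $rb$ darts, so it lies on a prescribed edge with probability at most $2/(rb)$. The same holds with $X$ and $Y$ exchanged. A union bound gives (2).

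We also need a standard fact (see, for example, [16]).

**Lemma 4.** *Any two $d$-regular graphs $G,H$ are joined by a sequence of at most $|G\triangle H|/2$ switches.*

*Proof.* Suppose $G\ne H$. Every vertex has equal degrees in $G\setminus H$ and $H\setminus G$, so some closed walk alternates between these two graphs. Take a shortest one, $w_0w_1\cdots$. Some $i$ has $w_i\ne w_{i+3}$, since otherwise $w_0w_1=w_3w_4$ would lie in both graphs. By symmetry, assume $i=0$ and $w_0w_1\in G\setminus H$.

By minimality, $w_0w_3\notin G\setminus H$. If $w_0w_3\notin G$, the 4-cycle $w_0w_1w_2w_3$ gives a switch of $G$. If $w_0w_3\in H$, it gives a switch of $H$. Either switch reduces $|G\triangle H|$ by at least 2. ∎

## 3. Proof of Theorem 1 for $d\ge n^{0.9}$

Let $G$ and $G'$ be expanders. Lemma 3 and (2) give
$$|\mathcal C(G',e',f')|=\big(1+O(\ell^2/(rb))\big)\,|\mathcal C(G,e,f)|.$$
For degenerate pairs this implies $|\mathcal C(G,e,f)|\le2|\mathcal C(G,f,e)|$. Summing over the darts $f\neq e$ with the same tail as $e$ shows that $e$ is red in at most $(2r/b)Z(G)$ colourings. Now (1) shows that, for expanders differing by one switch,
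$$Z(G')=\big(1+O(\ell^2/d^2)\big)\,Z(G).\tag{3}$$

Let $\Gamma$ be the binomial random graph with edge probability $p=d/(n-1)$. The following crude bounds hold for every $d$.

**Lemma 5.** *We have $\mathbb P(\Gamma\text{ is $d$-regular})\ge n^{-n-2}$ and $\max Z\le n^n\,\mathbb E_\mu Z$.*

*Proof.* Consider two models:

* (a) a uniform graph with $nd/2$ edges, all red;
* (b) a sample of $\mu$ with a uniform set of $nr/2$ edges painted red, and the rest blue.

We claim that in each model the constant sequence is a most likely red degree sequence.

Give each pair of vertices its state: red, blue or absent. Fix vertices $u,v$. Condition on everything except, for each other vertex $w$, which of the two states of $uw,vw$ belongs to which pair. This fixes the sum of the red degrees of $u$ and $v$, and all other red degrees.

In (a), the red degree of $u$ is now a constant plus a binomial variable. In (b) there is also an independent hypergeometric term, because $u$ receives a uniformly random half of the vertices $w$ adjacent to exactly one of $u,v$. In both cases the law is log-concave. Exchanging $u$ and $v$ shows that it is symmetric about half the fixed sum. So moving two degrees closer together never lowers the probability of a sequence, which proves the claim.

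There are at most $n^n$ degree sequences, so the constant one has probability at least $n^{-n}$. The most likely number of edges of $\Gamma$ is its integer mean $nd/2$, so (a) gives the first bound. Model (b) gives $\mathbb E_\mu Z\ge n^{-n}\binom{nd/2}{nr/2}\ge n^{-n}\max Z$. ∎

Suppose that $d_{\rm TV}(\mu,\nu)\ge2\delta$ along a subsequence, for some fixed $\delta>0$. Put
$$\mathcal L=\{G:\rho(G)\le1-\delta\},\qquad\mathcal H=\{G:\rho(G)\ge1\}.$$
Since $d_{\rm TV}(\mu,\nu)=\mathbb E_\mu(1-\rho)_+=\mathbb E_\mu(\rho-1)_+$ and $\rho\le n^n$, we have $\mu(\mathcal L)\ge\delta$ and $\mu(\mathcal H)\ge2\delta n^{-n}$. By Lemma 5, $\Gamma$ lies in each of these families with probability at least $n^{-3n}$.

Let $D$ be the Hamming distance from $\Gamma$ to one of the two families. Bounded differences with $t=\mathbb ED$ gives $\mathbb ED=O(n^{3/2}\sqrt{\log n})$. Also, the centred adjacency matrix $E=A_\Gamma-\mathbb EA_\Gamma$ satisfies $\mathbb E\operatorname{tr}E^4\le2n^3$. By Markov's inequality, some outcome $\Gamma$ has $\|E\|\le n^{0.8}$ and lies within distance $n^{1.6}$ of both some $G\in\mathcal L$ and some $H\in\mathcal H$.

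By Lemma 4, at most $n^{1.6}$ switches lead from $G$ to $H$. Every graph on the way differs from $\Gamma$ in at most $5n^{1.6}$ pairs, so its adjacency matrix $A$ is within $O(n^{0.8})$ of $A_\Gamma$ in Frobenius norm. Thus $A$ has norm $O(n^{0.8})=o(d)$ on $\mathbf 1^\perp$, and all these graphs are expanders. By (3),
$$1\le\rho(H)\le\exp\big(O(n^{1.6}\ell^2/d^2)\big)\,\rho(G)\le(1+o(1))(1-\delta),$$
a contradiction. ∎

## 4. Proof of Theorem 1 for $d<n^{0.9}$

Here we apply Lemma 3 in mean square.

### 4.1 A Poincaré inequality

Identify a switch $s$ with the 4-cycle of vertex pairs that it changes. For a function $\varphi$ on $d$-regular graphs, write
$$\nabla_s\varphi(G)=\varphi(G\triangle s)-\varphi(G),\qquad \mathcal E(\varphi)=\mathbb E_\mu\sum_s(\nabla_s\varphi)^2,$$
where $s$ ranges over the switches of $G$.

**Lemma 6.** *If $d\le n/88$, then $\operatorname{Var}_\mu\varphi\le\mathcal E(\varphi)/(nd)$.*

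*Proof.* The Laplacian $\Delta=-\sum_s\nabla_s$ is symmetric, and $\mathbb E_\mu[\varphi\,\Delta\varphi]=\mathcal E(\varphi)/2$. By Lemma 4 its kernel consists of the constants. Expand
$$\mathbb E_\mu(\Delta\varphi)^2=\mathbb E_\mu\sum_{s,t}\nabla_s\varphi\,\nabla_t\varphi .$$
Discard the nonnegative terms with $s=t$, and divide the other triples $(G,s,t)$ into three classes.

*Squares.* If $s$ and $t$ share no vertex pair, they commute. The terms at the four corners of the resulting square sum to
$$\big(\varphi(G)-\varphi(G\triangle s)-\varphi(G\triangle t)+\varphi(G\triangle s\triangle t)\big)^2\ge0.$$

*Blocks.* Suppose the edges of $G$ between two disjoint vertex triples $U,V$ form a perfect matching. Replacing it by each of the six perfect matchings between $U$ and $V$ gives a *block* of six graphs. The switches within a block join them as a $K_{3,3}$, whose Laplacian eigenvalues are $0,3,6$. Summing over the graphs and switches of a block therefore gives
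$$\sum_G\sum_{s,t}\nabla_s\varphi\nabla_t\varphi\ge\frac32\sum_G\sum_s(\nabla_s\varphi)^2,
\quad\text{so}\quad
\sum_G\sum_{s\ne t}\nabla_s\varphi\nabla_t\varphi\ge\frac12\sum_G\sum_s(\nabla_s\varphi)^2 .$$
Two distinct switches of $G$ in a block share an edge, and their union determines the bipartition $\{U,V\}$. So no triple is counted twice.

Let $s$ replace $ux,vy$ by $uy,vx$. Call a dart $(w,z)$ *far* if neither end has a neighbour in $\{u,x,v,y\}$. All but at most $8d^2$ of the $nd$ darts are far. Each far dart gives a different block containing $(G,s)$, with $U=\{u,v,w\}$ and $V=\{x,y,z\}$. So the blocks contribute at least $\frac12(nd-8d^2)\,\mathcal E(\varphi)$.

*The rest.* Given $G$ and $s$, at most $2d^2$ switches $t$ create $uy$ or $vx$. Any other remaining $t$ switches $(u,x)$ or $(v,y)$ with a dart that is not far, which leaves at most $16d^2$ choices. By $\alpha\beta\ge-(\alpha^2+\beta^2)/2$, these terms contribute at least $-18d^2\,\mathcal E(\varphi)$.

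Altogether, $\mathbb E_\mu(\Delta\varphi)^2\ge(nd-44d^2)\,\mathbb E_\mu[\varphi\,\Delta\varphi]$. Hence every nonzero eigenvalue of $\Delta$ is at least $nd/2$, and the lemma follows. ∎

### 4.2 The mean square of $\varepsilon$

Give every vertex $r$ red and $b$ blue *ports*. Pair ports of equal colour uniformly at random, subject to the resulting graph being simple. This produces a uniform coloured graph $c$, whose underlying graph has law $\nu$.

Fix a colour, of degree $k\in\{r,b\}$. Condition on the presence of any set of pairs, and suppose they use at most $nk/20$ ports of that colour. Then
$$\mathbb P(\text{two given unused ports of that colour are paired})\le\frac1{0.9\,nk}.\tag{4}$$
To see this, suppose they are paired and form the dart $(u,x)$. At least $0.95nk-4dk\ge0.9nk$ darts of that colour avoid the conditioned pairs and have neither end adjacent to $u$ or $x$. Switching $(u,x)$ with any of them gives another admissible pairing. The original pairing and the chosen dart can be recovered from the new partners of the two given ports. This proves (4).

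**Lemma 7.** *A sample of $\nu$ is an expander with probability at least $1-n^{-10}$.*

*Proof.* Let $S,T\subseteq[n]$ with $1\le\sigma=|S|+|T|\le n$, and put $m=\lceil b\sigma/40\rceil$. Call $(S,T)$ *bad* if at least $0.45\,b\sigma$ blue darts go from $S$ to $T$. In that case there are at least $(0.4\,b\sigma)^m$ sequences of $m$ such darts on distinct edges. By (4), the expected number of these sequences is at most $(b|S||T|/(0.9n))^m$. Since $|S||T|\le\sigma^2/4$, the pair is bad with probability at most $(0.7\sigma/n)^m$.

For each $\sigma$ there are $\binom{2n}\sigma\le(5.5n/\sigma)^\sigma\le(0.7\sigma/n)^{-5\sigma}$ pairs. Also $(0.7\sigma/n)^\sigma\le1/n$ for $1\le\sigma\le n$, by log-convexity in $\sigma$. As $b\to\infty$, the probability that some pair is bad is at most
$$\sum_{\sigma=1}^n(0.7\sigma/n)^{(b/40-5)\sigma}\le n^{6-b/40}\le n^{-10}.$$

Suppose no pair is bad. In the bipartite double cover of the blue graph, at least $0.1\,b\sigma$ edges then leave each set of $\sigma\le n$ vertices. The walk on this cover has the eigenvalues of the blue transition matrix $B$ and their negatives. By Cheeger's inequality, $B$ has norm at most $0.995$ on $\mathbf 1^\perp$. So $A$ has norm at most $r+0.995\,b\le0.998\,d$ there. ∎

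Now choose a uniform red dart $e=(u,x)$ and, independently, a uniform blue dart $f=(v,y)$ of $c$. Let $\chi$ be the indicator that they are switchable.

**Lemma 8.** $\ \mathbb E\big[\chi\,q(c,e,f)^2\big]=O\big(\ell^4/n^2+1/(nrb)\big)$.

*Proof.* Given $(c,e,f)$, take two independent copies $(X,Y)$ and $(X',Y')$ of the pair of walks. We must bound the probability that $\chi=1$ and each copy repeats an edge.

Reveal $e$ and $f$, which we may assume are vertex-disjoint. Reveal every other pair of ports only when a walk first uses it. A *collision* occurs when a newly revealed edge ends at a vertex already seen. If $t$ vertices have been seen, (4) shows that the next step is a collision with probability $O(t/n)$.

Advance $X$ and $Y$ in turn, and stop at the first collision. There must be one if they repeat an edge. It occurs at step $j$ of one of the two walks with probability $O(j/n)$. The revealed graph $F$ then consists of two disjoint paths and one more edge, so it has maximum degree at most 3. Let $P$ be the set of edges used in steps $1,\dots,j$ of the colliding walk. Deleting any edge of $P$ from $F$ leaves $e$ and $f$ in different components, both of which are trees.

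Next run $X'$ and $Y'$. They cause a further collision with probability $O(\ell^2/n)$. Suppose they cause none. Then the revealed graph is $F$ with trees attached. Alternating walks never backtrack, so a walk that leaves $F$ never returns. If some edge of $P$ is used by neither walk, then the two walks stay in disjoint trees and repeat no edge.

A repetition therefore requires that, for some $0\le i\le j$, the first $i$ steps of $X'$ and the first $j-i$ steps of $Y'$ lie in $F$. Each of these steps has at most two choices within $F$. The first step of $X'$ is blue and that of $Y'$ is red, so at least $\lfloor j/2\rfloor$ of the steps have each colour. The probability is thus at most $(j+1)\,(4/(rb))^{\lfloor j/2\rfloor}$.

For $j=1$ we use a better bound. If $\chi=1$, the edge of $P$ must be $xy$. A repetition requires one walk to cross $xy$ at its first step, and then to take the first step of the other walk. This has probability at most $1/(rb)$.

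Since $rb\to\infty$, the total is
$$O\Big(\frac{\ell^4}{n^2}+\frac1{nrb}+\frac1n\sum_{j\ge2}j^2\Big(\frac4{rb}\Big)^{\lfloor j/2\rfloor}\Big)=O\Big(\frac{\ell^4}{n^2}+\frac1{nrb}\Big).\qquad∎$$

Lemmas 7 and 8 together give
$$\mathbb E\big[\chi\,\varepsilon(c,e,f)^2\big]=O\big(\ell^4/n^2+1/(nrb)\big).\tag{5}$$

### 4.3 Conclusion

Put $K(G,e,f)=\sum_{c\in\mathcal C(G,e,f)}\varepsilon(c,e,f)^2$. By (1) and Lemma 3, $|Z(G)-Z(G')|$ is bounded by a sum of at most $Z(G)+Z(G')$ values of $\varepsilon$. Reading $0/0$ as 0, Cauchy–Schwarz gives
$$\begin{aligned}\big(\sqrt{Z(G)}-\sqrt{Z(G')}\big)^2&\le\frac{(Z(G)-Z(G'))^2}{Z(G)+Z(G')}\\&\le K(G,e,f)+K(G,f,e)+K(G',e',f')+K(G',f',e').\end{aligned}$$

Sum this over all $G$ and all switchable ordered pairs $(e,f)$. Each switch arises from four such pairs, and the four terms on the right have equal sums. Every coloured graph has $nr$ red and $nb$ blue darts. Dividing by $4\sum_GZ(G)$ therefore yields
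$$\mathcal E(\sqrt\rho)\le n^2rb\;\mathbb E\big[\chi\,\varepsilon(c,e,f)^2\big].$$
By Lemma 6 and (5),
$$\operatorname{Var}_\mu\sqrt\rho=O\Big(\frac{r\log^4n}{n}+\frac1d\Big)=o(1).$$
Finally, Cauchy–Schwarz and $\mathbb E_\mu\rho=1$ give
$$d_{\rm TV}(\mu,\nu)^2\le\tfrac14\,\mathbb E_\mu(\sqrt\rho-1)^2\;\mathbb E_\mu(\sqrt\rho+1)^2=1-(\mathbb E_\mu\sqrt\rho)^2=\operatorname{Var}_\mu\sqrt\rho=o(1).$$
Together with Section 3, this proves Theorem 1. ∎
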